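# When is the relaxation of a double integral an integral?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation of $\iint W(u(x),u(y))\,dx\,dy$ in the weak $L^p$ topology is known, from particular examples, not to be a double integral in general. Under natural growth conditions we determine, in every dimension, all $W$ for which it is one, and we identify the relaxed integrand. For scalar fields, a relaxation that is not a double integral is not a multiple integral of any order. For vector fields it can be a genuine triple integral. For peridynamic energies $\iint w(x,y,u(x)-u(y))\,dx\,dy$, the relaxation is a multiple integral only if the energy is already weakly lower semicontinuous. Finally, relaxed double integrals are dense among all $p$-coercive, rearrangement-invariant, weakly lower semicontinuous functionals.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be bounded and open, normalised by $|\Omega|=1$. Let $1<p<\infty$ and $L^p=L^p(\Omega;\mathbb R^m)$. We write *wlsc* for sequentially weakly lower semicontinuous. The relaxation of a functional $F$ is
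$$\overline F(u)=\inf\{\liminf_j F(u_j):u_j\rightharpoonup u\text{ in }L^p\}.$$
We study it for
$$I_W(u)=\int_\Omega\int_\Omega W(u(x),u(y))\,dx\,dy .$$

### Previous results

The functional $I_W$ is wlsc exactly when $W$ is separately convex [BP, M, P2]. Its relaxation is a minimum over Young measures [P1, BM]. It can differ from $I_{W^{sc}}$, where $W^{sc}$ is the separately convex envelope [BP, BM].

Kreisbeck and Zappale [KZ] confirmed a claim of Pedregal [P2] by giving two integrands for which $\overline{I_W}$ is not a double integral. They also gave necessary, but not sufficient, conditions for $\overline{I_W}=I_{W^{sc}}$, and a family of distance integrands for which this identity holds. They asked what kind of representation can be expected in general.

For $W=f(\xi-\zeta)$, Mora-Corral and Tellini [MT] excluded a representation of the same form for a double-well $f$. Braides did so for an $f$ that is finite at three points, and for its finite approximations ([B1], [B2, §9]).

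To my knowledge, no characterization was known, and representations of order higher than two had been neither exhibited nor excluded.

### New results

Put $\omega(\xi)=1+|\xi|^p$. Let $\mathcal W$ be the class of symmetric lower semicontinuous $W:\mathbb R^m\times\mathbb R^m\to\mathbb R$ such that, for some $c,C>0$,
$$c|\xi-\zeta|^p-C\le W(\xi,\zeta)\le C\,\omega(\xi)\omega(\zeta).\tag{1}$$
It contains the $p$-coercive integrands with $p$-growth considered in [KZ].

A *multiple integral of order $N$* is a functional
$$P(u)=\int_{\Omega^N}G\big(x_1,\dots,x_N,u(x_1),\dots,u(x_N)\big)\,dx,$$
where $G$ is Carathéodory and $|G(x,\xi)|\le a(x)\prod_i(1+|\xi_i|)^q$ for some $a\in L^1(\Omega^N)$ and $q<\infty$. We say that a relaxation *is* a multiple integral if it agrees with such a $P$ on $L^\infty$. *Double integral* means $N=2$, so dependence on $x,y$ is allowed.

Let $\mathcal P$ be the set of probability measures on $\mathbb R^m$ with finite $p$-th moment, and $\mathcal P_f$ the finitely supported ones. We write $[\mu]$ for the barycentre, $W(\mu,\nu)=\iint W\,d\mu\,d\nu$, and $W(\xi,\nu)=W(\delta_\xi,\nu)$.

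A symmetric function $H$ is *copositive* if $H(\mu,\mu)\ge0$ for all $\mu\in\mathcal P_f$. For separately convex $G$, let $E_G$ be the set of points of $\mathbb R^m$ that are not the midpoint of a nondegenerate segment on which **all** the functions $G(\cdot,\zeta)$ are affine.

**Theorem A (characterization).** *For $W\in\mathcal W$ the following are equivalent.*

1. *$\overline{I_W}$ is a double integral.*
2. *$W=G+H$, where $G\in\mathcal W$ is separately convex, and $H$ is copositive and vanishes on $E_G\times E_G$.*
3. *One microstructure is optimal for all states. That is, there are $\kappa_\xi\in\mathcal P_f$ with $[\kappa_\xi]=\xi$ and at most $m+1$ atoms such that, for every simple $u$,*
$$\overline{I_W}(u)=\iint W(\kappa_{u(x)},\kappa_{u(y)})\,dx\,dy .$$

*In this case $\overline{I_W}=I_G$ on $L^p$. The function $G$ is unique and is given by*
$$G(\xi,\zeta)=\min\{W(\alpha,\beta):\alpha,\beta\in\mathcal P_f\text{ supported in }S,\ [\alpha]=\xi,\ [\beta]=\zeta\},\tag{2}$$
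*where $S=\{s:W(s,s)\le W(\nu,\nu)\text{ for all }\nu\in\mathcal P\text{ with }[\nu]=s\}$.*

Thus condition 2 has to be tested on only one candidate. In particular,
$$\overline{I_W}=I_{W^{sc}}\iff W=W^{sc}\text{ on }E_{W^{sc}}\times E_{W^{sc}} .$$
The relaxation can also be a double integral with $G\neq W^{sc}$ (Example 1).

**Theorem B (scalar dichotomy).** *Let $m=1$ and $W\in\mathcal W$. Either $\overline{I_W}$ is a double integral, or there are values $\xi_1,\dots,\xi_k$ such that $\overline{I_W}(\sum_i\xi_i1_{\Omega_i})$ is not real-analytic in the volume fractions $|\Omega_i|>0$ of the partition $(\Omega_i)$. In the second case $\overline{I_W}$ is not a multiple integral of any order, nor a real-analytic function of finitely many multiple integrals.*

For $m=2$ this fails, because triple integrals occur (Example 2).

Next consider the bond-based peridynamic energy
$$\mathcal E(u)=\int_\Omega\int_\Omega w(x,y,u(x)-u(y))\,dx\,dy .$$
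Here $w$ is Carathéodory, $w(x,y,z)=w(y,x,-z)$, and
$$J(x,y)|z|^p-b(x,y)\le w(x,y,z)\le CJ(x,y)|z|^p+b(x,y).\tag{3}$$
We assume that $b\in L^1(\Omega^2)$, and that $J\geq0$ is symmetric with $C^{-1}\le\int_\Omega J(x,y)\,dy\le C$ for a.e. $x$. Finite horizons and integrable singularities are allowed.

**Theorem C (rigidity).** *For all $n$ and $m$, $\overline{\mathcal E}$ is a multiple integral of some order if and only if $\mathcal E$ is wlsc. In that case $\int_\Omega w(x,y,\cdot)\,dy$ is convex for a.e. $x$. In particular, for $w=J(x,y)f(z)$, the relaxation is a multiple integral if and only if $f$ is convex.*

So the failure found in [MT, B1] occurs for every nonconvex $f$ in this class, and at every order. It also occurs for the elastic bond energy $w=\rho(|x-y|)\,(|z|-|x-y|)^2$, with $\rho(|\cdot|)\geq0$ integrable and positive near $0$. Indeed, $\int w\,dy=\alpha|z|^2-\beta|z|+\gamma$ with $\beta>0$, which is not convex.

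The last theorem shows that, apart from the obvious properties, no structure of relaxed double integrals is stable under variational limits.

**Theorem D (universality).** *Let $F:L^p\to[0,\infty]$ be wlsc, satisfy $F(u)\ge\|u\|_p^p$, and depend only on the law of $u$. Then there are continuous $W_k\in\mathcal W$ with $I_{W_k}\ge\|\cdot\|_p^p$ such that both $I_{W_k}$ and $\overline{I_{W_k}}$ converge to $F$ in the sense of Mosco.*

This means that the $\Gamma$-liminf inequality holds along weakly convergent sequences and that strongly convergent recovery sequences exist. The constants in (1) depend on $k$.

## 2. Preliminaries

Let $\mathcal Y$ be the set of Young measures $\nu=(\nu_x)_{x\in\Omega}$ with $\iint|\xi|^p\,d\nu_x\,dx<\infty$. Convergence means narrow convergence, tested against bounded Carathéodory functions; it is metrizable. A function $u$ is identified with $\delta_u=(\delta_{u(x)})$. We use these standard facts [FL, P1, V].

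* **(Y1)** A sequence with bounded $p$-th moments has a convergent subsequence, along which the barycentres converge weakly in $L^p$.
* **(Y2)** If $\nu^j\to\nu$, then $(\nu^j)^{\otimes N}\to\nu^{\otimes N}$ as Young measures on $\Omega^N$. Integrals of normal integrands bounded below by an integrable function of $x$ are lower semicontinuous. For sequences of functions, integrals of Carathéodory integrands converge whenever the composed sequence is equi-integrable.
* **(Y3)** Every $\nu\in\mathcal Y$ is a limit of functions $u_j$ with $|u_j|^p$ equi-integrable. They can be taken uniformly bounded if the supports of the $\nu_x$ are uniformly bounded.

In the proofs of Sections 2–4 we add a constant to $W\in\mathcal W$ so that $W\ge c|\xi-\zeta|^p$. Jensen's inequality then gives
$$W(\xi,\nu)\ge c\,|\xi-[\nu]|^p.\tag{4}$$
Put $Q(\nu)=W(\nu,\nu)$. This is lower semicontinuous under weak convergence of measures. Let $\mu_u$ be the law of $u$, and $d_p$ the $p$-Wasserstein distance.

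The formula in the next lemma is that of [P1, BM]. We prove it under our hypotheses.

**Lemma 1.** *With $\bar\nu=\int_\Omega\nu_x\,dx$,*
$$\overline{I_W}(u)=\min\{Q(\bar\nu):\nu\in\mathcal Y,\ [\nu_x]=u(x)\text{ a.e.}\}.$$
*Moreover, $\overline{I_W}$ is strongly continuous on $L^p$.*

*Proof.* The inequality "$\ge$" and the attainment of the minimum follow from (Y1), (Y2) and (4).

Given an admissible $\nu$, cut $\Omega$ along a grid of mesh $1/j$. On each cell $D$, choose $u_j$ so that it pushes Lebesgue measure on $D$ to $\int_D\nu_x\,dx$. Then $u_j$ has law $\bar\nu$ and the same cell averages as $u$. Hence $u_j\rightharpoonup u$ and $I_W(u_j)=Q(\bar\nu)$.

For continuity, let $\varepsilon=\|v-u\|_p\in(0,1)$ and $z=u+(v-u)/\varepsilon$. If $\nu$ is optimal for $u$, then $(1-\varepsilon)\nu+\varepsilon\delta_z$ has barycentre $v$. By (1) and (4),
$$\overline{I_W}(v)\le Q\big((1-\varepsilon)\bar\nu+\varepsilon\mu_z\big)\le\overline{I_W}(u)+C'\varepsilon,$$
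where $C'$ depends only on $W$ and a bound for $\|u\|_p$. Now exchange $u$ and $v$. ∎

Suppose $u$ has a discrete law $\mu=\sum a_i\delta_{\xi_i}\in\mathcal P$, with finitely or countably many atoms. Averaging $\nu_x$ over the level sets of $u$ gives
$$\overline{I_W}(u)=R(\mu):=\min\Big\{Q(\nu):\nu=\sum a_i\kappa_i\in\mathcal P,\ \kappa_i\in\mathcal P,\ [\kappa_i]=\xi_i\Big\}.\tag{5}$$
We call $(\kappa_i)$ a *splitting* of $\mu$.

Every coupling of two discrete laws is realised by a pair of functions on $\Omega$, so $R$ is $d_p$-continuous. By (4) and Jensen's inequality,
$$c\int|\xi-[\mu]|^p\,d\mu\le R(\mu)\le Q(\mu).\tag{6}$$

For finite $A\subset\mathbb R^m$, let $\Delta_A$ be the open simplex of probability measures with support exactly $A$. The next lemma links the optimal microstructure to the derivative of $R$ in the volume fractions. Optimality conditions of type (a) were used in [MT].

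**Lemma 2.** *Let $\mu\in\Delta_A$, let $(\kappa_i)$ be an optimal splitting, and put $\nu=\sum a_i\kappa_i$. Let $\phi_\mu$ be the convex envelope of $\psi=W(\cdot,\nu)$.*

*(a) Each $\kappa_i$ is supported in a convex set on which $\phi_\mu$ is affine. Also $\int\phi_\mu\,d\mu=R(\mu)$ and $\phi_\mu(\xi)\ge c|\xi-[\mu]|^p$.*

*(b) If $R|_{\Delta_A}$ is differentiable at $\mu$, then $\partial_\sigma R(\mu)=2\int\phi_\mu\,d\sigma$ for every signed measure $\sigma$ on $A$ of total mass zero.*

*Proof.* Let $\lambda\in\mathcal P_f$ with $[\lambda]=\xi_i$. Replace $\kappa_i$ by $(1-t)\kappa_i+t\lambda$ and differentiate at $t=0^+$. This gives $\int\psi\,d\kappa_i\le\int\psi\,d\lambda$. Taking the infimum over $\lambda$,
$$\int\psi\,d\kappa_i\le\phi_\mu(\xi_i)\le\int\phi_\mu\,d\kappa_i\le\int\psi\,d\kappa_i .$$
So equality holds throughout. Hence $\kappa_i$ is supported where $\phi_\mu$ equals a supporting affine function at $\xi_i$. Summing over $i$, and using (4), we obtain the rest of (a).

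The function $(a_i')\mapsto Q(\sum a_i'\kappa_i)$ dominates $R(\sum a_i'\delta_{\xi_i})$, with equality at $(a_i)$. The two derivatives therefore agree there, which is (b). ∎

**Lemma 3.** *If $\overline{I_W}$ is a multiple integral with integrand $G$, then $R(\mu)=\int\bar G\,d\mu^{\otimes N}$ on $\mathcal P_f$, where $\bar G=\int_{\Omega^N}G(x,\cdot)\,dx$. If $\overline{I_W}=\Theta(P_1,\dots,P_k)$ on $L^\infty$, with $\Theta$ real-analytic on $\mathbb R^k$ and the $P_l$ multiple integrals, then $R$ is real-analytic on each $\Delta_A$.*

*Proof.* The construction in Lemma 1, applied to $\nu_x\equiv\mu$, gives functions $u_j$ with law $\mu$ and $1_{\{u_j=\xi_i\}}\overset*\rightharpoonup a_i$. Tensor products of these indicators also converge weakly\*. Thus $P(u_j)\to\int\bar G\,d\mu^{\otimes N}$ for each multiple integral $P$, while $\overline{I_W}(u_j)=R(\mu)$. ∎

This proof uses only the integrability of each $G(\cdot,\xi)$. Theorems A and B therefore remain true if discontinuous representing integrands are admitted.

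## 3. Proof of Theorem A

Fix a discrete measure $\beta_0\in\mathcal P$ whose atoms are dense in $\mathbb R^m$. The set $E_G$ plays the role of a Choquet boundary.

**Lemma 4.** *Let $G\in\mathcal W$ be separately convex, and put $g=G(\cdot,\beta_0)$.*

*(a) Each $\xi$ is the barycentre of some $\kappa_\xi\in\mathcal P_f$ with at most $m+1$ atoms, all in $E_G$, such that $G(\kappa_\xi,\zeta)=G(\xi,\zeta)$ for all $\zeta$.*

*(b) If $e\in E_G$, $\kappa\in\mathcal P$, $[\kappa]=e$ and $\int g\,d\kappa=g(e)$, then $\kappa=\delta_e$.*

*Proof.* The function $G$ is continuous, being separately convex and locally bounded. The function $g$ is convex and superlinear. It is affine on a segment exactly when all $G(\cdot,\zeta)$ are.

Let $\ell$ be a supporting affine function of $g$ at $\xi$. Then $Z=\{g=\ell\}$ is compact and convex, and all $G(\cdot,\zeta)$ are affine on $Z$. If $g$ is affine on a segment whose midpoint is in $Z$, the segment lies in $Z$, because $g\ge\ell$. Hence the extreme points of $Z$ are exactly the points of $Z\cap E_G$. Part (a) follows from the theorems of Minkowski and Carathéodory.

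In (b), take $\xi=e$. Then $\kappa$ is carried by $Z$ and its barycentre is an extreme point of $Z$, so $\kappa=\delta_e$. ∎

**Condition 2 implies conditions 1 and 3.** First, $H(\nu,\nu)\ge0$ for all $\nu\in\mathcal P$. For compactly supported $\nu$, apply copositivity to the empirical measure of $k$ independent samples, take expectations, and let $k\to\infty$. The general case follows by restriction to balls and (1).

Let $\mu\in\mathcal P_f$, and let $\nu$ come from any splitting of $\mu$. By Jensen's inequality,
$$Q(\nu)\ge G(\nu,\nu)\ge G(\nu,\mu)\ge G(\mu,\mu).\tag{7}$$
For the splitting of Lemma 4(a), all three inequalities are equalities. This proves condition 3, and also $\overline{I_W}=I_G$ on simple functions. Both sides are strongly continuous, so they agree on $L^p$.

**Condition 1 or condition 3 implies condition 2.** In either case (using Lemma 3 in the first) there is a symmetric function $G$ with
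$$R(\mu)=G(\mu,\mu)\qquad(\mu\in\mathcal P_f).\tag{8}$$
Since $R\le Q$, the function $H=W-G$ is copositive.

Let $\mu\in\Delta_A$. By Lemma 2(b), $G(\cdot,\mu)-\phi_\mu$ is constant on $A$. Integrating against $\mu$ shows that the constant is zero. Thus $G(\cdot,\mu)$ agrees on $A$ with a convex function bounded below by $c|\cdot-[\mu]|^p$.

Let $\mu\to\delta_\zeta$ within $\Delta_A$, where $A\ni\zeta$ is arbitrary. We find that $G(\cdot,\zeta)$ is convex and $G(\xi,\zeta)\ge c|\xi-\zeta|^p$. Testing the copositivity of $H$ with a multiple of $\delta_\xi/\omega(\xi)+\delta_\zeta/\omega(\zeta)$ now gives $G\le2C\,\omega(\xi)\omega(\zeta)$. So $G\in\mathcal W$ is separately convex. By continuity, (8) holds for all discrete $\mu\in\mathcal P$.

It remains to show that $H=0$ on $E_G\times E_G$. Let $\mu\in\mathcal P_f$ be supported in $E_G$, and put
$$\mu_t=(1-t)\mu+t\beta_0,\qquad 0<t<1 .$$
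Let $\nu$ come from an optimal splitting $(\kappa_i)$ of $\mu_t$. Then (7) holds for $\mu_t$, with equality throughout by (8). Hence each $\kappa_i$ gives equality in Jensen's inequality for
$$G(\cdot,\mu_t)=(1-t)G(\cdot,\mu)+tg .$$
Both summands are convex, so equality holds for $g$ as well. By Lemma 4(b), the atoms of $\mu$ are not split. Therefore $\nu\ge(1-t)\mu$. Since $W\ge0$,
$$G(\mu_t,\mu_t)=Q(\nu)\ge(1-t)^2Q(\mu).$$
Letting $t\to0$ gives $H(\mu,\mu)\le0$, and so $H(\mu,\mu)=0$. Taking $\mu$ with one or two atoms yields $H=0$ on $E_G\times E_G$.

**Uniqueness and formula (2).** The identity $\overline{I_W}=I_G$ determines $G$, again by testing with one or two atoms. By (5), $S=\{s:H(s,s)=0\}$, which contains $E_G$.

For $s\in S$, copositivity gives $2tH(\xi,s)+t^2H(\xi,\xi)\ge0$ for all $t>0$. Thus
$$W(\cdot,s)\ge G(\cdot,s)\qquad(s\in S).\tag{9}$$
For $\alpha,\beta$ as in (2) it follows that $W(\alpha,\beta)\ge G(\alpha,\beta)\ge G(\xi,\zeta)$. Equality holds for the measures $\kappa_\xi,\kappa_\zeta$ of Lemma 4(a). ∎

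**Corollary 5.** *Let $W\in\mathcal W$, and suppose that $W(\cdot,\zeta)$ is strictly convex for all large $|\zeta|$. Then $\overline{I_W}$ is a double integral only if $W$ is separately convex.*

*Proof.* By Lemma 4(a), $E_G$ is unbounded. Choose $e\in E_G$ with $W(\cdot,e)$ strictly convex. By (9), $W(\kappa_\xi,e)=G(\xi,e)\le W(\xi,e)$, which forces $\kappa_\xi=\delta_\xi$. So $E_G=\mathbb R^m$ and $W=G$. ∎

Both counterexamples in the arXiv version of [KZ] equal $(|\xi|+|\zeta|-1)^p$ for $|\zeta|\ge1$, and neither is separately convex. They are thus special cases of the corollary. By Theorem B, their relaxations are not multiple integrals of any order.

## 4. Proof of Theorem B

Let $m=1$, and suppose that $R$ is real-analytic on every $\Delta_A$. We verify condition 3 of Theorem A. The last assertion of Theorem B then follows from Lemma 3.

For a triple $l<\xi<r$, put
$$\sigma_{l\xi r}=\frac{r-\xi}{r-l}\,\delta_l+\frac{\xi-l}{r-l}\,\delta_r-\delta_\xi .$$
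Call the triple *neutral* if $R(\mu+t\sigma_{l\xi r})=R(\mu)$ whenever both measures lie in $\mathcal P_f$.

If $A$ contains the triple and $\mu\in\Delta_A$, Lemma 2(b) shows that $\partial_{\sigma_{l\xi r}}R(\mu)=0$ exactly when $\phi_\mu$ is affine on $[l,r]$. This has two consequences.

* **(N1)** If the triple is neutral and contained in $A$, then $\phi_\mu$ is affine on $[l,r]$ for all $\mu\in\Delta_A$.
* **(N2)** If it is not neutral, there is a finite set $A_0$ such that, for every finite $A\supset A_0$, $\phi_\mu$ is non-affine on $[l,r]$ for $\mu$ in an open dense subset of $\Delta_A$.

To see (N2), let $A_0$ contain the triple and the supports of two measures that violate neutrality. If $\partial_{\sigma_{l\xi r}}R$ vanished identically on $\Delta_A$, then by continuity $R$ would be constant in this direction on the closed simplex, a contradiction. So this analytic function has a nowhere dense zero set.

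**Step 1: construction of $\kappa$.** Let $U$ be the union of the intervals $(l,r)$ over all neutral triples.

Every triple with $[l,r]\subset U$ is neutral. Indeed, cover $[l,r]$ by finitely many of the intervals defining $U$. By (N1), $\phi_\mu$ is affine on $[l,r]$ whenever the support of $\mu$ contains the corresponding triples. This excludes (N2).

The components of $U$ are bounded. If $[l,\infty)\subset U$ and $\xi>l$, then (6) gives
$$R(\delta_\xi)=R(\delta_\xi+\sigma_{l\xi r})\ge c\,\frac{\xi-l}{r-l}\,(r-\xi)^p\to\infty\qquad(r\to\infty),$$
which is absurd. Half-lines $(-\infty,r]$ are excluded in the same way.

For $\xi$ in a component $(l,r)$ of $U$, put $\kappa_\xi=\delta_\xi+\sigma_{l\xi r}$. This triple is neutral, by approximation from inside and continuity of $R$. For $\xi\notin U$, put $\kappa_\xi=\delta_\xi$. Splitting one atom at a time, we get
$$R(\mu)=R(\kappa\mu),\qquad\text{where }\kappa\mu=\int\kappa_\xi\,d\mu(\xi),\quad\mu\in\mathcal P_f.$$
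The measure $\kappa\mu$ is supported outside $U$.

**Step 2: $R=Q$ outside $U$.** Let $\mu=\sum a_i\delta_{\xi_i}\in\mathcal P_f$ with all $\xi_i\notin U$, and let $\varepsilon>0$. None of the triples $(\xi_i-\varepsilon,\xi_i,\xi_i+\varepsilon)$ is neutral. By (N2), there is $\mu_\varepsilon\in\mathcal P_f$ charging every $\xi_i$ such that:

* $\mu_\varepsilon$ is within $\varepsilon$ of $\mu$, both in total variation and in $d_p$;
* $\phi_{\mu_\varepsilon}$ is non-affine on each interval $[\xi_i-\varepsilon,\xi_i+\varepsilon]$.

Let $\lambda_i$ be the measure into which the optimal splitting of $\mu_\varepsilon$ splits $\xi_i$. By Lemma 2(a), it is supported in $[\xi_i-\varepsilon,\infty)$ or in $(-\infty,\xi_i+\varepsilon]$. Its barycentre is $\xi_i$, so $\int|s-\xi_i|\,d\lambda_i(s)\le2\varepsilon$.

The optimal measures $\nu_\varepsilon$ in (5) therefore converge weakly to $\mu$, and
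$$Q(\mu)\le\liminf_{\varepsilon\to0} Q(\nu_\varepsilon)=\lim_{\varepsilon\to0} R(\mu_\varepsilon)=R(\mu).$$

The two steps give $R(\mu)=Q(\kappa\mu)$ on $\mathcal P_f$, which is condition 3. ∎

## 5. Proof of Theorem C

The idea is to add Gaussian noise to a state. Translation invariance then makes the first variation of any multiple-integral representation real-analytic. The first variation is also convex and superlinear, hence strictly convex, and this forbids further oscillation.

Regard $\nu\in\mathcal Y$ as the measure $d\nu_x(\xi)\,dx$ on $X=\Omega\times\mathbb R^m$, and put
$$\mathcal E(\nu)=\iint w(x,y,\xi-\zeta)\,d\nu(x,\xi)\,d\nu(y,\zeta).$$
If $\nu$ has barycentre $u$, then (3) and Jensen's inequality give
$$\mathcal E(\nu)\ge c'\int|\xi|^p\,d\nu-C'(1+\|u\|_p^p).\tag{10}$$
If $|u_j|^p$ is equi-integrable on $\Omega$, then $J(x,y)|u_j(x)|^p$ is equi-integrable on $\Omega^2$. Hence (Y1)–(Y3) and (10) show that
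$$\overline{\mathcal E}(u)=\min\{\mathcal E(\nu):\nu\in\mathcal Y,\ [\nu_x]=u(x)\text{ a.e.}\},\tag{11}$$
and that $\overline{\mathcal E}$ is wlsc.

If $\mathcal E$ is wlsc, then $\overline{\mathcal E}=\mathcal E$ is a double integral. For the converse, assume that $\overline{\mathcal E}=P$ on $L^\infty$, with $P$ of order $N$. We may take its integrand $G$ symmetric in the pairs $(x_i,\xi_i)$.

**Step 0: passing to Young measures.** Let $\mathcal Y_*$ consist of those $\mu$ for which each moment of $\mu_x$ is essentially bounded in $x$. Call $\mu$ *full* if $\operatorname{supp}\mu_x=\mathbb R^m$ for a.e. $x$. Every multiple integral extends to $\mathcal Y_*$ by $P(\mu)=\int G\,d\mu^{\otimes N}$.

For any multiple integral $P$ and any $\mu\in\mathcal Y_*$, there are $u_j\in L^\infty$ with
$$\sup_j\|u_j\|_p<\infty,\qquad\delta_{u_j}\to\mu,\qquad P(u_j)\to P(\mu).\tag{12}$$
To see this, push $\mu$ forward by the projection $T_L$ onto the closed ball of radius $L$, and apply (Y2) and (Y3). Then let $L\to\infty$, using dominated convergence and a diagonal argument.

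Differences of multiple integrals are multiple integrals, after adding dummy variables. So (12) gives a **transfer principle**: *an inequality between multiple integrals that holds on $L^\infty$ also holds on $\mathcal Y_*$.* In particular,
$$P(\mu)\le\mathcal E(\mu),\qquad P(\tau_h\mu)=P(\mu)\qquad(\mu\in\mathcal Y_*),\tag{13}$$
where $\tau_h$ translates every $\mu_x$ by $h\in\mathbb R^m$.

Define the first variation
$$\Phi_\mu(x,\xi)=N\int G(x,x_2,\dots,x_N,\xi,\xi_2,\dots,\xi_N)\,d\mu^{\otimes(N-1)}.$$
It is Carathéodory and bounded by $a_1(x)(1+|\xi|)^q$ with $a_1\in L^1(\Omega)$. For $\mu,\mu'\in\mathcal Y_*$, the function $t\mapsto P((1-t)\mu+t\mu')$ is a polynomial of degree at most $N$. Its derivative at $0$ is $\int\Phi_\mu\,d(\mu'-\mu)$.

In this section, a *splitting* is a measurable family $K=(K_{x,\xi})$ of probability measures with $[K_{x,\xi}]=\xi$. We put $(K\mu)_x=\int K_{x,\xi}\,d\mu_x(\xi)$.

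**Step 1: if $\mu\in\mathcal Y_*$ is full, then $\Phi_\mu(x,\cdot)$ is convex for a.e. $x$.** For $N=2$ this is the necessary condition of [E, BM].

Fix $h\in\mathbb R^m$, $t\in[0,1]$ and a continuous $\theta:X\to[0,1]$. Let
$$K_{x,\xi}=(1-t\theta(x,\xi))\,\delta_\xi+\tfrac12t\theta(x,\xi)\,(\delta_{\xi+h}+\delta_{\xi-h}).$$
For $u\in L^\infty$, the measure $K\delta_u$ is generated by a uniformly bounded sequence converging weakly to $u$. Since $\overline{\mathcal E}$ is wlsc, $P(u)\le P(K\delta_u)$. The right side is a multiple integral in $u$, so the transfer principle gives $P(\mu)\le P(K\mu)$.

Differentiating at $t=0$ yields
$$\int\theta(x,\xi)\,\big[\Phi_\mu(x,\xi+h)+\Phi_\mu(x,\xi-h)-2\Phi_\mu(x,\xi)\big]\,d\mu\ge0 .$$
So the bracket is nonnegative $\mu$-a.e., simultaneously for all rational $h$. Full support and continuity in $\xi$ give convexity.

**Step 2: comparison.** *Let $\mu\in\mathcal Y_*$ be full, and let $K$ be a splitting with $K\mu\in\mathcal Y$. Then*
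$$P(\mu)\le\mathcal E(K\mu).\tag{14}$$
*If equality holds, and $\Phi_\mu(x,\cdot)$ is differentiable and strictly convex for a.e. $x$, then $K\mu=\mu$.*

Let $d\pi=dK_{x,\xi}(\eta)\,d\mu(x,\xi)$, and set
$$\eta^L=\xi+T_L(\eta-\xi)-\int T_L(\eta'-\xi)\,dK_{x,\xi}(\eta').$$
The law $K^L_{x,\xi}$ of $\eta^L$ under $K_{x,\xi}$ defines a splitting. Since $|\eta^L-\xi|\le2L$, we have $K^L\mu\in\mathcal Y_*$. Moreover, $\eta^L\to\eta$ pointwise, and
$$|\eta^L|\le|\xi|+|\eta-\xi|+\int|\eta'-\xi|\,dK_{x,\xi}(\eta').$$
The right side lies in $L^p(\pi)$. By (3) and dominated convergence, $\mathcal E(K^L\mu)\to\mathcal E(K\mu)$.

Put $\mu_t=(1-t)\mu+tK^L\mu$ and $q_L(t)=P(\mu_t)$. For $0\le t<1$ the measure $\mu_t$ is full. By Step 1 and Jensen's inequality,
$$q_L'(t)=\int\Phi_{\mu_t}\,d(K^L\mu-\mu)\ge0 .$$
Together with (13), this gives
$$P(\mu)\le q_L(t)\le P(K^L\mu)\le\mathcal E(K^L\mu)\qquad(0\le t\le1).$$
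Letting $L\to\infty$ proves (14).

In the equality case, the polynomials $q_L$ converge uniformly on $[0,1]$ to a constant. Their degrees are bounded, so $q_L'(0)\to0$. Now
$$q_L'(0)=\int\big[\Phi_\mu(x,\eta^L)-\Phi_\mu(x,\xi)-\nabla_\xi\Phi_\mu(x,\xi)\cdot(\eta^L-\xi)\big]\,d\pi,$$
and the integrand is nonnegative. Fatou's lemma and strict convexity give $\eta=\xi$ $\pi$-a.e.

**Step 3: for every full $\mu\in\mathcal Y_*$, some splitting gives equality in (14).** Take $u_j$ as in (12), and let $\nu^j$ be optimal for $u_j$ in (11). Then $\mathcal E(\nu^j)=P(u_j)\to P(\mu)$.

By (10), the Young measures $\pi^j_x=\delta_{u_j(x)}\otimes\nu^j_x$ on $\mathbb R^{2m}$ have bounded $p$-th moments. Let $\pi$ be a subsequential limit. For bounded continuous $\theta$ we have
$$\int\theta(x,\xi)(\eta-\xi)\,d\pi^j=0,$$
and this passes to the limit because $p>1$. Disintegrating $\pi$ over its $(x,\xi)$-marginal $\mu$ therefore gives a splitting $K$. Along the subsequence $\nu^j\to K\mu\in\mathcal Y$, so (Y2) gives $\mathcal E(K\mu)\le P(\mu)$.

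**Step 4: for full $\mu\in\mathcal Y_*$, the function $\Phi_\mu(x,\cdot)$ is superlinear for a.e. $x$.** Let $K$ be as in Step 3, and put
$$\Psi(x,\xi)=2\iint w(x,y,\eta-\zeta)\,dK_{x,\xi}(\eta)\,d(K\mu)(y,\zeta).$$
By (3), $\Psi\in L^1(\mu)$.

Let $\varrho$ be bounded and measurable on $X$, with $\int\varrho(x,\cdot)\,d\mu_x=0$ for a.e. $x$. For small $t$ of either sign, $\mu_t=(1+t\varrho)\mu$ is a full element of $\mathcal Y_*$. By (14), $\mathcal E(K\mu_t)-P(\mu_t)$ has a minimum at $t=0$. Hence $\int\varrho\,(\Psi-\Phi_\mu)\,d\mu=0$. As $\varrho$ is arbitrary, $\Psi-\Phi_\mu$ agrees $\mu$-a.e. with a function of $x$ alone.

By (3) and Jensen's inequality,
$$\Psi(x,\xi)\ge2\int_\Omega\big(J(x,y)\,|\xi-[\mu_y]|^p-b(x,y)\big)\,dy .$$
The barycentres $[\mu_y]$ are bounded. So $\Phi_\mu(x,\xi)\ge c''|\xi|^p-b_1(x)$ holds $\mu$-a.e., with $c''>0$ and $b_1$ finite a.e. By full support and continuity, it holds for a.e. $x$ and all $\xi$.

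**Step 5: analyticity.** Fix $u\in L^\infty$ and $\varepsilon>0$. Let $\mu=\mu^\varepsilon$ be given by
$$d\mu_x(\zeta)=\gamma_\varepsilon(\zeta-u(x))\,d\zeta,$$
where $\gamma_\varepsilon$ is the centred Gaussian density with covariance $\varepsilon^2I$. This is a full element of $\mathcal Y_*$.

Fix $\xi\in\mathbb Q^m$ and a measurable set $B\subset\Omega$. Let $\mu'_x=\delta_\xi$ on $B$ and $\mu'_x=\mu_x$ elsewhere. Apply the translation invariance in (13), with $h=-\xi$, to $(1-t)\mu+t\mu'$, and differentiate at $t=0$. Since $B$ is arbitrary, for a.e. $x$ we get
$$\Phi_\mu(x,\xi)-\int\Phi_\mu(x,\cdot)\,d\mu_x=\Phi_{\tau_{-\xi}\mu}(x,0)-\int\Phi_{\tau_{-\xi}\mu}(x,\cdot)\,d(\tau_{-\xi}\mu)_x .\tag{15}$$

On the right, $\xi$ enters only through densities of the form $\gamma_\varepsilon(\zeta+\xi-u(y))$. These are entire functions of $\xi\in\mathbb C^m$. For $|\xi|\le r$ they are bounded by $C_re^{-|\zeta|^2/(4\varepsilon^2)}$, uniformly in $y$. By the growth bound on $G$, the right side of (15) is therefore entire in $\xi$ for a.e. $x$.

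By continuity, (15) holds for all real $\xi$. So $\Phi_\mu(x,\cdot)$ is real-analytic for a.e. $x$.

**Step 6: conclusion.** A real-analytic function that is affine on a segment is affine on the whole line containing it. Step 4 excludes this. By Step 1, $\Phi_{\mu^\varepsilon}(x,\cdot)$ is thus strictly convex for a.e. $x$.

Steps 2 and 3 now give $P(\mu^\varepsilon)=\mathcal E(\mu^\varepsilon)$. Letting $\varepsilon\to0$, we obtain $\overline{\mathcal E}(u)=P(u)=\mathcal E(u)$ for all $u\in L^\infty$.

For general $u\in L^p$, let $\nu$ be optimal in (11). Let $\nu^L$ be its push-forward by $T_L$, with barycentre $u^L\in L^\infty$. Then
$$\mathcal E(u^L)=\overline{\mathcal E}(u^L)\le\mathcal E(\nu^L).$$
Dominated convergence gives $\mathcal E(u)\le\mathcal E(\nu)=\overline{\mathcal E}(u)$. Hence $\mathcal E$ is wlsc.

Finally, suppose $\mathcal E$ is wlsc. Apply Step 1 with $P=\mathcal E$ to the measures $\mu^\varepsilon$ for $u=0$. Letting $\varepsilon\to0$ along a sequence shows that $\int w(x,y,\cdot)\,dy$ is convex for a.e. $x$. For $w=Jf$ this says that $f$ is convex. Conversely, a convex $f$ makes $\mathcal E$ convex and strongly continuous, hence wlsc. ∎

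Some coercivity is necessary. The nonconvex integrand $f(z)=1-\cos z$ relaxes to $0$, by oscillations on $2\pi\mathbb Z$.

## 6. Proof of Theorem D

If $F\equiv\infty$, take $W_k=\frac12(|\xi|^p+|\zeta|^p)+k$. Otherwise, choose $v_1,v_2,\dots$ such that the points $(v_i,F(v_i))$ are dense in the finite part of the graph of $F$, a subset of the separable space $L^p\times\mathbb R$.

**Construction.** Fix $k$. Choose simple functions $s_1,\dots,s_k$ whose laws $\mu_i$ have pairwise disjoint supports $A_i$, with
$$\|s_i-v_i\|_p\le1/k,\qquad\big|\,\|s_i\|_p^p-\|v_i\|_p^p\,\big|\le1/k .$$
Let $A=\bigcup_iA_i$. For $a\in A$, choose a continuous $\chi_a:\mathbb R^m\to[0,1]$ that equals $1$ at $a$ and $0$ on $A\setminus\{a\}$. Put $\chi_i=\sum_{a\in A_i}\chi_a$. Writing $\nu(\chi)=\int\chi\,d\nu$, define
$$V(\nu)=\int|\xi|^p\,d\nu+\sum_i\big(F(v_i)-\|v_i\|_p^p\big)\,\nu(\chi_i),$$
$$D(\nu)=\int\operatorname{dist}^p(\xi,A)\,d\nu+\sum_{i\ne j}\nu(\chi_i)\nu(\chi_j)+\sum_i\sum_{a\in A_i}\big(\nu(\chi_a)-\mu_i(\{a\})\,\nu(\chi_i)\big)^2 .$$

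For $L>0$ we have $V(\nu)+LD(\nu)=W_k(\nu,\nu)$ on $\mathcal P$, with a continuous $W_k\in\mathcal W$. Clearly $I_{W_k}\ge\|\cdot\|_p^p$.

The functional $D\ge0$ vanishes exactly at $\mu_1,\dots,\mu_k$. Both $V$ and $D$ are $d_p$-continuous. Any sequence with $D\to0$ approaches, in $d_p$, the compact set of probability measures on $A$. We can therefore fix $L$ so large that $W_k(\nu,\nu)\le k$ implies, for some $i\le k$,
$$d_p(\nu,\mu_i)<1/k\qquad\text{and}\qquad V(\nu)\ge F(v_i)-2/k.\tag{16}$$

**Recovery sequences.** Let $F(u)<\infty$. Choose $i=i_k\le k$ minimising $\|v_i-u\|_p+|F(v_i)-F(u)|$. The corresponding functions $s_{i_k}$ converge strongly to $u$, and $I_{W_k}(s_{i_k})\to F(u)$. They also serve for $\overline{I_{W_k}}\le I_{W_k}$.

**Lower bound.** Let $u_k\rightharpoonup u$. Passing to a subsequence, we may assume that $I_{W_k}(u_k)$ is bounded. Since $\Omega$ is nonatomic,
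$$\inf\{\|u_k-v\|_p:\mu_v=\mu\}=d_p(\mu_{u_k},\mu)\qquad(\mu\in\mathcal P).$$
By (16), for large $k$ there is thus a function $\tilde u_k$, with the law of some $v_i$, such that
$$\|\tilde u_k-u_k\|_p<2/k,\qquad F(\tilde u_k)\le I_{W_k}(u_k)+2/k .$$
As $F$ is wlsc, $F(u)\le\liminf I_{W_k}(u_k)$.

Now suppose instead that $\overline{I_{W_k}}(u_k)$ is bounded. Let $(g_l)$ be dense in $L^{p'}$. By the definition of relaxation, there are $u_k'$ with
$$I_{W_k}(u_k')\le\overline{I_{W_k}}(u_k)+1/k,\qquad|\langle u_k'-u_k,g_l\rangle|\le1/k\quad(l\le k).$$
By coercivity they are bounded in $L^p$, so $u_k'\rightharpoonup u$. The previous case applies. ∎

## 7. Two examples

**Example 1: a double integral that is not $I_{W^{sc}}$.** Let $m=1$ and $p=2$. Put
$$g(\xi)=(|\xi|-1)_+^2,\qquad h(\xi)=\xi\,(1-\xi^2)_+,\qquad W(\xi,\zeta)=g(\xi)+g(\zeta)+h(\xi)h(\zeta).$$
For $G(\xi,\zeta)=g(\xi)+g(\zeta)$ we have $E_G=\{|\xi|\ge1\}$. The function $h(\xi)h(\zeta)$ is copositive and vanishes on $E_G\times E_G$. By Theorem A, $\overline{I_W}=I_G$.

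However, $W(\frac12,-\frac12)<0=G(\frac12,-\frac12)$. So the relaxed integrand does not even lie below $W$, and copositivity in Theorem A cannot be replaced by nonnegativity.

**Example 2: a genuine triple integral.** Let $m=2$, $p=2$ and $a(s)=\max\{s^2,1\}$. Put
$$W(\xi,\zeta)=\tfrac12(\xi_2^2+\zeta_2^2)-\xi_1\zeta_1(\xi_2+\zeta_2)+3\,a(\xi_1)a(\zeta_1).$$
Young's inequality gives $W\ge\frac14(|\xi|^2+|\zeta|^2)$, and the product upper bound in (1) holds. So $W\in\mathcal W$.

For $\nu\in\mathcal P$, write $t=\int\xi_1\,d\nu$ and $M=\int a(\xi_1)\,d\nu\ge t^2$. Then
$$W(\nu,\nu)=\int(\xi_2-t\xi_1)^2\,d\nu+M(3M-t^2)+t^2\int(1-\xi_1^2)_+\,d\nu .$$

In the minimisation of Lemma 1, $t=\int u_1$ is fixed. By Jensen's inequality, the first two terms are at least their values at $\mu_u$. Wherever $|u_1(x)|<1$, split $u(x)$ along the direction $(1,t)$ into the two points with first coordinate $\pm1$. This leaves the first two terms unchanged and makes the third vanish. Hence
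$$\overline{I_W}(u)=I_W(u)-\Big(\int_\Omega u_1\,dx\Big)^2\int_\Omega(1-u_1^2)_+\,dx ,$$
which is a triple integral.

At $u=(1_B,0)$ with $|B|=\lambda$, its value is $3-\lambda^2+\lambda^3$. By Lemma 3 it is not a double integral. So Theorem B does not extend to vector fields.
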